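\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{microtype}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbf{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\dist}{dist}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\title[Sharp strict convexity for GJE]{Strict convexity for generated Jacobian equations and the sharp size of the singular set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $g$-convex functions whose $g$-Monge--Amp\`ere measure is bounded below, for generating functions satisfying A3w. In every dimension $n$, the union of the contact sets of dimension at least $k$ is null for the Hausdorff measure with gauge $r^{n-k}|\log r|^{k+1}$. More generally, an integral test decides exactly which gauges have this property. The test is new for the Monge--Amp\`ere equation as well. It follows that contact sets have dimension less than $n/2$. In the plane we obtain strict $g$-convexity without the monotonicity condition A4w, with the optimal modulus $e^{-C/r}$, and by duality $C^1$ regularity under an upper bound on the measure.
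\end{abstract}

\maketitle

\section{Introduction}

A generated Jacobian equation (GJE) prescribes the Jacobian determinant of a map $Y(\cdot,u,Du)$, where $Y$ is built from a generating function $g$. Trudinger \cite{Tr14} introduced these equations as a common framework for the Monge--Amp\`ere equation, optimal transport and near-field optics. We ask how far the one-sided bound
\begin{equation}\label{eq:ineq}
\det DY(\cdot,u,Du)\geq\lambda>0\quad\text{in }\Omega\subset\R^n
\end{equation}
forces a $g$-convex function to be strictly $g$-convex. Let $\Sigma_k$ be the union of the pieces of dimension at least $k$ along which $u$ agrees with a support. Under condition A3w we prove that $\cH^\phi(\Sigma_k)=0$ whenever
\begin{equation}\label{eq:test}
\int_0^1\Big(\frac{r^{n-k}}{\phi(r)}\Big)^{\frac1{k+1}}\frac{dr}{r}=\infty .
\end{equation}
Hence $\Sigma_k$ is empty for $k\geq n/2$. For $k<n/2$ and any gauge for which the integral converges, we construct a solution of $\det D^2u=1$ with $\cH^\phi(\Sigma_k)>0$. In particular the gauge $r^{n-k}|\log r|^\gamma$ always gives measure zero if and only if $\gamma\leq k+1$.

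The closest work on GJE is by Rankin \cite{Ra21}, who proved strict $g$-convexity under \eqref{eq:ineq} for $n=2$, assuming A3w and a monotonicity condition A4w. This generalised theorems of Alexandrov \cite{Al} and Heinz \cite{He} and, in dual form, of Figalli and Loeper \cite{FL}. In \cite{RaT} he raised the question of whether A4w is needed. Our planar case shows that it is not, and gives the optimal modulus of convexity. We claim no novelty for that modulus in the classical case; see \cite{He,JMM} for planar estimates there. In higher dimensions the strict convexity theorems under A3w \cite{CW,GK,Ra23} need a two-sided bound.

For $\det D^2u\geq1$, Caffarelli \cite{Ca} proved that contact sets have dimension less than $n/2$, and Mooney \cite{Mo1} proved that $\cH^{n-k}(\Sigma_k)=0$. In \cite{Mo2} Mooney obtained a logarithmic refinement, with a small unspecified exponent, for $k=1$ and a two-sided bound. He also gave an example in which $\Sigma_1$ has dimension exactly $n-1$. To our knowledge the critical exponent was not known, and the theorems of \cite{Ca,Mo1} had not been extended to $n\geq3$ under A3w, even in optimal transport.

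From \cite{Mo1} we take the idea of adding a quadratic to $u$, so that its sections have volume $O(t^{(n+k)/2})$ at points of $\Sigma_k$. The new step concerns the $t$-subdifferential at such a point. Each halving of $t$ peels a definite layer off this bounded convex body, so the layers must be summable. The exponent in \eqref{eq:test} comes from the volume of a cap of a $k$-dimensional ball.

Section \ref{sec:def} contains the definitions and the main results, and Section \ref{sec:lemmas} the consequences of A3w that we use. We prove strict convexity in Section \ref{sec:strict} and its dual in Section \ref{sec:c1}. The examples are in Section \ref{sec:ex}.

\section{Generating functions and GJE}\label{sec:def}

\subsection{Generating functions}
Let $n\geq2$. We make the following assumptions, as in \cite{Tr14,Ra21}.

\noindent\textbf{A0.} $g\in C^4(\overline\Gamma)$, where $\Gamma\subset\R^n\times\R^n\times\R$ is a bounded domain whose slices $\{z:(x,y,z)\in\Gamma\}$ are intervals.

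\noindent\textbf{A1.} For each $x$, the map $(y,z)\mapsto(g,g_x)(x,y,z)$ is injective.

\noindent\textbf{A1$^*$.} For each $(y,z)$, the map $x\mapsto Q(x,y,z):=-(g_y/g_z)(x,y,z)$ is injective.

\noindent\textbf{A2.} On $\overline\Gamma$ we have $g_z<0$ and $\det(g_{xy}-g_z^{-1}g_{xz}\otimes g_y)\neq0$.

Then $D_xQ$ is invertible, and $(x,y,z)\mapsto(x,g,g_x)$ is a diffeomorphism of $\Gamma$ onto an open set $\cU$. We write its inverse as $(x,a,p)\mapsto(x,Y,Z)$. The dual generating function is defined on $\Gamma^*=\{(x,y,g(x,y,z)):(x,y,z)\in\Gamma\}$ by $g(x,y,g^*(x,y,a))=a$. It is strictly decreasing in $a$.

\subsection{$g$-convex functions}
A function $G=g(\cdot,y,z)$ is called \emph{$g$-affine}. It is determined by its \emph{jet} $(x,G(x),DG(x))$ at any one point. Its \emph{shifts} are the functions $G^s=g(\cdot,y,z-s)$. By A0 and A2, for $s\geq0$,
\begin{equation}\label{eq:shift}
cs\leq G^s-G\leq Cs,\qquad|DG^s-DG|\leq Cs
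\end{equation}
wherever both functions are defined.

Fix a domain $\Omega\subset\R^n$, a compact set $V\subset\R^n$ and a compact interval $J$. A \emph{support} of $u:\Omega\to\R$ at $x_0$ is a $g$-affine function $G=g(\cdot,y,z):\Omega\to J$ with $y\in V$, $G\leq u$ and $G(x_0)=u(x_0)$. Its \emph{contact set} is $\{u=G\}$. The function $u$ is \emph{$g$-convex} if it has a support at every point, and \emph{strictly $g$-convex} if moreover every contact set is a single point. Let $Y_u(E)$ be the set of those $y$ which belong to supports at points of $E$. We interpret \eqref{eq:ineq} as
\begin{equation}\label{eq:lower}
|Y_u(E)|\geq\lambda|E|\quad\text{for all compact }E\subset\Omega.
\end{equation}

\subsection{Domain convexity and singular sets}
For $G=g(\cdot,y,z)$ put $Q_G=Q(\cdot,y,z)$. A set $D$ is \emph{$G$-convex} if $Q_G(D)$ is convex. Its dimension is then that of $Q_G(D)$, and it is a \emph{$G$-segment} if $Q_G(D)$ is a segment. We define $\Sigma_k$ as the union, over all supports $G$, of the $G$-convex subsets of $\{u=G\}$ of dimension at least $k$.

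If $\Omega$ is $G$-convex for every support $G$, then so is $\{u=G\}$ (see Section \ref{sec:lemmas}). In that case $\Sigma_1$ is exactly the set where strict $g$-convexity fails.

\subsection{Conditions for regularity}
Let $A(x,a,p)=g_{xx}(x,Y,Z)$ on $\cU$.

\noindent\textbf{A3w.} $D_{p_kp_l}A_{ij}\,\xi_i\xi_j\xi'_k\xi'_l\geq0$ on $\cU$ whenever $\xi\cdot\xi'=0$.

We do not assume A4w, which requires $A$ to be nondecreasing in $a$. We do need the jets at which A3w is applied to lie in $\cU$.

\noindent\textbf{S.} For $(x,a)\in\Omega\times J$ we have $\{x\}\times V\times\{a\}\subset\Gamma^*$ and $\{(x,a)\}\times P(x,a)\subset\cU$, where $P(x,a)$ is the convex hull of $\{g_x(x,y,g^*(x,y,a)):y\in V\}$.

This is the sub $g^*$-convexity condition of \cite{Tr21}. It concerns only the domain on which $g$ is given, and its second part is automatic if $\cU$ is convex in $p$. It is not written out in \cite{Ra21}, but Lemma 1 there expands $A$ along segments in $p$ and so presupposes a containment of this kind.

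Under S, limits of supports are supports. Hence a $g$-convex function is locally semiconvex, and its subdifferential $\partial u(x)$ is the convex hull of the slopes of its supports at $x$. In particular $\partial u(x)\subset P(x,u(x))$.

\subsection{Main results}
A \emph{gauge of order $d$} is a continuous nondecreasing function $\phi:(0,1]\to(0,\infty)$ such that $\phi(0+)=0$ and $\phi(r)/r^d$ is nonincreasing. The associated Hausdorff measure $\cH^\phi$ depends only on the values of $\phi$ near $0$.

\begin{theorem}\label{thm:main}
Let $g$ satisfy A0, A1, A1$^*$, A2, A3w and S, and let $u$ be a $g$-convex function on $\Omega\subset\R^n$ satisfying \eqref{eq:lower}. If $1\leq k\leq n-1$ and $\phi$ is a gauge of order $n-k$ satisfying \eqref{eq:test}, then
\[\cH^\phi(\Sigma_k)=0.\]
Moreover $\Sigma_k=\emptyset$ for all $k\geq n/2$.
\end{theorem}

\begin{theorem}\label{thm:2d}
Let $g$ and $u$ be as in Theorem \ref{thm:main}, with $n=2$. For $\Omega'\Subset\Omega$ there are $r_0,C>0$, depending only on $g,V,J,\lambda,\Omega,\Omega'$, such that every support $G$ at a point $\bar x\in\Omega'$ satisfies
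\begin{equation}\label{eq:modulus}
u(x)-G(x)\geq\exp\big(-C/|x-\bar x|\big)\quad\text{for }0<|x-\bar x|\leq r_0.
\end{equation}
If $\Omega$ is $G$-convex for every support $G$, then $u$ is strictly $g$-convex.
\end{theorem}

For the dual statement let $\Omega^*$ be a domain. Condition S$^*$ means that S holds with $g^*,\Omega^*,\overline\Omega,J^*$ in place of $g,\Omega,V,J$, for a compact interval $J^*$ containing $g^*(x,y,u(x))$ for all $(x,y)\in\Omega\times\Omega^*$.

\begin{corollary}\label{cor:c1}
Assume A0, A1, A1$^*$, A2, A3w, S and S$^*$. Let $u$ be $g$-convex, with $Y_u(\Omega)=\Omega^*$ and $|Y_u(E)|\leq\Lambda|E|$ for Borel $E\subset\Omega$. Suppose $\{g_x(x,y,g^*(x,y,u(x))):y\in\Omega^*\}$ is convex for each $x\in\Omega$. Then $\dim\partial u(x)<n/2$ for every $x\in\Omega$, and
\[\cH^\phi\big(Y_u(\{x:\dim\partial u(x)\geq k\})\big)=0\]
for $k,\phi$ as in Theorem \ref{thm:main}. If $n=2$ then $u\in C^1(\Omega)$, and $Du$ locally has modulus of continuity $C/|\log r|$.
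\end{corollary}

Theorems \ref{thm:main} and \ref{thm:2d} are optimal already for $g=x\cdot y-z$.

\begin{theorem}\label{thm:sharp}
(i) Let $1\leq k<n/2$, and let $\phi$ be a gauge of order $n-k$ for which \eqref{eq:test} fails. Then there is an Alexandrov solution of $\det D^2u=1$ on a bounded convex domain in $\R^n$ with $\cH^\phi(\Sigma_k)>0$.

(ii) For each $\rho\in(0,1/6)$ there is an even convex function on $B_1\subset\R^2$ with $\det D^2u\geq1$, $|Du|\leq72$ and $u(\rho e_1)-u(0)\leq2^{-1/\rho}$.
\end{theorem}

\section{Main lemmas}\label{sec:lemmas}

Condition A3w enters through the following maximum principle. It is known, without A4w, from \cite[Lemma 2.3 and Remark 2.2]{Tr21}; see also \cite{LT}. We give a short proof in Appendix \ref{app}.

\begin{lemma}\label{lem:max}
Let $\{x_\theta\}_{\theta\in[0,1]}$ be a $G$-segment, and let $G'=g(\cdot,y,z')$ be defined along it. Suppose that for every $\theta$ the number $\zeta(\theta)=g^*(x_\theta,y,G(x_\theta))$ is defined, and that $(x_\theta,G(x_\theta),p)\in\cU$ for all $p$ on the segment from $DG(x_\theta)$ to $g_x(x_\theta,y,\zeta(\theta))$. If $G'\leq G$ at both endpoints, then $G'\leq G$ along the $G$-segment.
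\end{lemma}

By S, the lemma applies to any two supports $G,G'$ and any $G$-segment in $\Omega$. Taking the supremum over $G'$ shows that $\{u=G\}$ is $G$-convex whenever $\Omega$ is.

\subsection{Localisation}
Take an arbitrary point of $\Omega$ as the origin. Below, $c$ and $C$ denote positive constants depending only on $g,V,J,\lambda,\Omega$ and a compact subset of $\Omega$ containing that point. The small parameters chosen in this section and the next have the same dependence.

Put $\eta=1/(100n)$ and $P_0=P(0,u(0))$. By S there is $\epsilon_0>0$ such that the compact convex set
\[\cN=\{(x,a,p):\ |x|,\ |a-u(0)|,\ \dist(p,P_0)\leq2\epsilon_0\}\]
lies in $\cU$. Call a $g$-affine function $G$ \emph{admissible} if $|G(0)-u(0)|\leq\epsilon_1$ and $\dist(DG(0),P_0)\leq\epsilon_0$. Let $\cS$ be the family of $g$-affine functions with a jet $(x,u(x),p)$, where $x\in B_R$ and $p\in\partial u(x)$. It includes all supports at points of $B_R$.

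Choose $\epsilon_1$ small, and then $R<1$ and $s_*$ much smaller. By compactness and uniform continuity we can arrange that $B_{5R}\Subset\Omega$ and that the following hold.
\begin{itemize}
\item[(a)] Admissible functions are defined on $B_{5R}$, with $C^2$ norm at most $C$. If $G\in\cS$ and $0\leq s\leq s_*$, then $G^s$ is admissible.
\item[(b)] For admissible $G$, let $q_G$ be $Q_G$ followed by the affine map which makes $q_G(0)=0$ and $Dq_G(0)=I$. Then $|Dq_G-I|\leq\eta$ on $B_{5R}$. In particular $q_G$ is bi-Lipschitz there and $q_G(B_{5R})\supset B_{4R}$.
\item[(c)] If $G,G'$ are admissible and $x_0\in B_{5R}$, then $G'$ has a shift $G''$, defined on $B_{5R}$, with $G''(x_0)=G(x_0)$. The jets of $G$ and $G''$ at $x_0$ lie in $\cN$, and for $x\in B_{5R}$
\begin{equation}\label{eq:slopes}
|D(G''-G)(x)-D(G''-G)(x_0)|\leq\eta\,|D(G''-G)(x_0)|.
\end{equation}
\end{itemize}
To see \eqref{eq:slopes}, note that the $p$-derivative of $g_x(x,Y(x_0,a,p),Z(x_0,a,p))$ is continuous and equals $I$ at $x=x_0$. Integrate it along a segment in $\cN$.

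By (c), Lemma \ref{lem:max} applies to all $G$-segments in $B_{5R}$ when $G$ is admissible and $G'$ is an admissible function or one of the shifts in (c). Since $u$ is a supremum of admissible functions on $B_R$, the \emph{section}
\[S_G=\{q\in B_{R/2}:\ u\leq G\text{ at }q_G^{-1}(q)\}\]
is convex for every admissible $G$.

\subsection{A tangent inequality}
The next proof follows an argument in \cite[\S4.1]{Ra23}, a paper which builds on \cite{CW}.

\begin{lemma}\label{lem:tangent}
Let $G,G'$ be admissible and $F=(G'-G)\circ q_G^{-1}$. For $q_0,q_1\in q_G(B_R)$ and $\gamma=DF(q_0)\cdot(q_1-q_0)$,
\[F(q_1)\geq\min\{\gamma/2,\,2\gamma\}-C|F(q_0)|.\]
\end{lemma}

\begin{proof}
Replace $G'$ by the shift in (c) which makes $F(q_0)=0$. By \eqref{eq:shift} this changes $F$ by at most $C|F(q_0)|$ in $C^1$. Put $p=DF(q_0)$. By (b) and \eqref{eq:slopes}, $|DF-p|\leq|p|/2$ on $B_{4R}$. If $p=0$ then $F\equiv0$, so assume $p\neq0$.

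The set $\{F\leq0\}\cap B_{4R}$ is convex and contains $q_0$. It therefore contains no point with $p\cdot(q-q_0)>0$. By continuity $F\geq0$ on the hyperplane $p\cdot(q-q_0)=0$. The orthogonal projection $q_2$ of $q_1$ onto this hyperplane lies in $B_{4R}$. Integrating $DF$ from $q_2$ to $q_1$ gives the result.
\end{proof}

We record two consequences. First,
\begin{equation}\label{eq:minorant}
G\leq u\ \text{ on }B_R\quad\text{for every }G\in\cS.
\end{equation}
Indeed, let $G$ have the jet $(x_0,u(x_0),p)$ and let $x_1\in B_R$. The slope $p$ is a convex combination of slopes of supports $G'$ at $x_0$. For one of these $\gamma\geq0$, where $q_i=q_G(x_i)$. Hence $G(x_1)\leq G'(x_1)\leq u(x_1)$.

Second, let $\cE$ be a convex set, of any dimension, which is symmetric about $0$. Suppose that $F\leq0$ on $q_0+\cE\subset q_G(B_R)$ and $F(q_0)\geq-t$. Then for $m\geq1$
\begin{equation}\label{eq:harnack}
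|DF(q_0)\cdot\xi|\leq Ct\ \ (\xi\in\cE),\qquad F\geq-Cmt\ \text{ on }(q_0+m\cE)\cap q_G(B_R).
\end{equation}
The first bound is Lemma \ref{lem:tangent} with $q_1=q_0\pm\xi$. The second follows from the first and the same lemma.

\subsection{Volume of sections}
We write $\cE^\circ$ for the polar of a centred ellipsoid $\cE$, so that $|\cE||\cE^\circ|=|B_1|^2$. The John ellipsoid $p+\cE$ of a convex body $K$ satisfies $p+\cE\subset K\subset p+n\cE$.

The following is a form of the sharp growth estimate of \cite{GK}, for sections which need not be compactly contained. It is our only use of \eqref{eq:lower}.

\begin{lemma}\label{lem:volume}
If $G\in\cS$ and $0<t\leq s_*$, then $|S_{G^t}|\leq Ct^{n/2}$.
\end{lemma}

\begin{proof}
Write $q=q_{G^t}$. We may assume that $S_{G^t}$ has interior, and choose a closed ellipsoid $q(x_c)+\cE\subset S_{G^t}$ with $|S_{G^t}|\leq C|\cE|$. Let $E=q^{-1}(q(x_c)+\frac12\cE)$, and let $G'=g(\cdot,y,z)$ be a support at some $x\in E$.

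The function $F=(G'-G^t)\circ q^{-1}$ is nonpositive on $S_{G^t}$, and $F(q(x))\geq-Ct$ by \eqref{eq:shift} and \eqref{eq:minorant}. Applying \eqref{eq:harnack} at $q(x)$ with $\frac12\cE$ gives $F(q(x_c))\geq-Ct$. Applying it at $q(x_c)$ then gives $DF(q(x_c))\in Ct\,\cE^\circ$.

Shift $G'$ so that it agrees with $G^t$ at $x_c$. This leaves $y$ unchanged and changes the slope by at most $Ct$. Since $B_1\subset\cE^\circ$, we get $y=Y(x_c,G^t(x_c),p)$ for a jet in $\cN$ with
\[p\in DG^t(x_c)+Ct\,Dq(x_c)^{T}\cE^\circ.\]
As $Y$ is Lipschitz on $\cN$, we conclude that $c|\cE|\leq\lambda|E|\leq|Y_u(E)|\leq Ct^n/|\cE|$.
\end{proof}

\section{Strict convexity}\label{sec:strict}

Fix $1\leq k\leq n-1$ and put $\alpha=1/(k+1)$.

\subsection{Approximate subdifferentials}
Choose $M\leq C$ so that $\hat G:=G+M|x|^2$ satisfies $I\leq D^2\hat G\leq CI$ on $B_R$ for all admissible $G$. Put $w=u+M|x|^2$. Then $w-|x|^2/2$ is convex and Lipschitz on $B_R$. Let $t_0>0$ be small, $t_j=2^{-j}t_0$ and $B'=\overline{B}_{R/8}$. For $x\in B'$ and $0<t\leq t_0$ define
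\[K_t(x)=\{p:\ w(x')\geq w(x)+p\cdot(x'-x)-t\ \text{ for all }x'\in B_R\}.\]
This convex body increases with $t$ and lies in $B_C$. It contains the ball of radius $\sqrt t$ about any $p_0\in\partial w(x)$. So the semiaxes $a_1\geq\dots\geq a_n$ of its John ellipsoid lie in $[c\sqrt t,C]$. The quantity we study is
\[\sigma_t(x)=\frac{t^{n-k}}{a_1\cdots a_k\,(a_{k+1}\cdots a_n)^2}.\]
We have $K_t(x)\subset K_{t+C|x-x'|}(x')$, and $K_{mt}(x)-p_0\subset m(K_t(x)-p_0)$ for $m\geq1$. Hence $K_t(x)$ and $\sigma_t(x)$ depend continuously on $x$.

To each $p\in K_t(x)$ we attach a member of $\cS$. Let $x_p$ minimise $w(x')-p\cdot x'$ over $\overline B_{R/2}$. Uniform convexity gives $|x_p-x|\leq\sqrt{2t}$, so $x_p$ is an interior point and $p\in\partial w(x_p)$. Let $\ell_p$ be the affine support of $w$ at $x_p$ with slope $p$. Let $G_p\in\cS$ have the jet $(x_p,u(x_p),p-2Mx_p)$. Then $\hat G_p\geq\ell_p+\frac12|\cdot-x_p|^2$, so by \eqref{eq:minorant}
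\begin{equation}\label{eq:Gp}
\begin{gathered}
0\leq u-G_p\leq w-\ell_p-\tfrac12|\cdot-x_p|^2\quad\text{on }B_R,\\
(w-\ell_p)(x)\leq t,\qquad|D\hat G_p(x)-p|\leq C\sqrt t.
\end{gathered}
\end{equation}

\subsection{Peeling}
For a convex body $K$ and an orthogonal projection $\pi$ of rank $k$, consider the least $k$-volume of an ellipsoid containing $\pi K$. Let $W(K)$ be the supremum of this number over $\pi$. Clearly $W(K)\geq c\,a_1\cdots a_k$, where the $a_i$ are the John semiaxes of $K$.

\begin{lemma}\label{lem:peel}
Let $K'\subset K$ be convex bodies. Suppose that each point of $K'$ is the centre of an ellipsoid in $K$ of volume at least $\epsilon|K|$. Then
\[W(K')\leq(1-c\,\epsilon^{2\alpha})W(K),\qquad c=c(n).\]
\end{lemma}

\begin{proof}
Fix $\pi$, and let $L\supset\pi K$ be the ellipsoid of least volume. Let $p\in K'$, and let $p+\cE\subset K$ be the given ellipsoid.

We first claim that $|\pi\cE|\geq c\epsilon|L|$. The ratio $|\pi\cE|/|L|$ is affinely invariant and depends on $\pi$ only through its kernel. So we may assume that $B_1\subset K\subset B_n$ and that $\pi$ is still orthogonal. Then $|L|\leq C$ and $\epsilon|B_1|\leq|\cE|\leq(2n)^{n-k}|\pi\cE|$, which proves the claim.

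Now choose affine coordinates in the range of $\pi$ in which $L$ is the unit ball. Write $\pi p=(1-\delta)e$ with $|e|=1$ and $0\leq\delta\leq1$. For $\xi\in\pi\cE$ we have $|\pi p\pm\xi|\leq1$, so $|\xi\cdot e|\leq\delta$ and $|\xi|^2\leq2\delta$. Thus $c\epsilon\leq|\pi\cE|\leq C\delta^{(k+1)/2}$. This shows that $\pi K'\subset(1-c\epsilon^{2\alpha})L$. Take volumes, and then the supremum over $\pi$.
\end{proof}

Let $0<\rho\leq R/8$ and $0\leq h\leq t_0$. We say that $u$ is \emph{$(\rho,h)$-flat} at $x_0\in B'$ if, for some $G_0\in\cS$, the section $S_{G_0^h}$ contains a closed $k$-dimensional disc of radius $\rho$ centred at $q_0=q_{G_0^h}(x_0)$. Denote by $\Pi$ the linear subspace parallel to the disc.

In this situation let $h\leq t\leq t_0$ and $p\in K_t(x_0)$. The function $F=(G_p-G_0^h)\circ q_{G_0^h}^{-1}$ is nonpositive on the disc. By \eqref{eq:shift}, \eqref{eq:minorant} and \eqref{eq:Gp}, $F(q_0)\geq-Ct$. So \eqref{eq:harnack} gives, for $\xi\in\Pi$,
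\begin{equation}\label{eq:flat}
|DF(q_0)\cdot\xi|\leq Ct\,|\xi|/\rho,\qquad F(q_0+\xi)\geq-Ct\,(1+|\xi|/\rho).
\end{equation}
The second bound holds as long as $q_0+\xi\in q_{G_0^h}(B_R)$.

\begin{lemma}\label{lem:sum}
If $u$ is $(\rho,h)$-flat at $x_0$, then
\[\sum_{j:\,t_j\geq2h}\sigma_{t_j}(x_0)^\alpha\leq C\rho^{-2k\alpha}.\]
\end{lemma}

\begin{proof}
\textit{Step 1. The sections of $w$ are small.} Let $h\leq t\leq t_0/2$ with $t>0$, and let $p\in K_t(x_0)$. Put $\tilde w=w-\ell_p$ and $T=\{x\in B_R:\tilde w\leq2t\}$. By \eqref{eq:Gp}, $T$ is a convex body with $x_0\in T\subset B_{4\sqrt t}(x_0)$, and $u\leq G_p+2t$ on $T$.

Let $D\subset B_{R/3}$ be the preimage of the disc under $q_{G_0^h}$. By \eqref{eq:flat}, $u\leq G_0^h\leq G_p+Ct$ on $D$. So for $G=G_p^{C_1t}$, with $C_1$ large and $C_1t_0\leq s_*$, the convex set $S_G$ contains both $q_G(T)$ and $q_G(D)$.

Let $e_1,\dots,e_k$ be an orthonormal basis of $\Pi$. By (b), $q_G(D)$ contains $q_G(x_0)$ and points within $3\eta\rho$ of each $q_G(x_0)+\rho e_i$. These span a simplex $\Delta\subset S_G$ which contains a $k$-disc of radius $c\rho$. The set $q_G(T)$ has diameter at most $C\sqrt t$. Therefore $\frac12\Delta+\frac12q_G(T)\subset S_G$ contains at least $c(\rho/\sqrt t)^k$ disjoint translates of $\frac12q_G(T)$. Lemma \ref{lem:volume} now gives
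\[|T|\leq C\rho^{-k}t^{(n+k)/2}.\]

\textit{Step 2. The point $p$ lies deep inside $K_{2t}(x_0)$.} Take a centred ellipsoid $\cE\supset T-T$ with $|\cE|\leq C|T|$. We claim that $p+t\cE^\circ\subset K_{2t}(x_0)$. That is, for $\xi\in t\cE^\circ$ and $x\in B_R$,
\[\tilde w(x)-\tilde w(x_0)\geq\xi\cdot(x-x_0)-2t.\]
For $x\in T$ the left side is at least $-t$ and the right side is at most $-t$. On $\partial T$ we have the stronger inequality $\tilde w(x)-\tilde w(x_0)\geq t\geq\xi\cdot(x-x_0)$. By convexity along rays from $x_0$, the inequality $\tilde w(x)-\tilde w(x_0)\geq\xi\cdot(x-x_0)$ persists outside $T$. This proves the claim. By Step 1,
\[|t\cE^\circ|\geq c\rho^kt^{(n-k)/2}.\]

\textit{Step 3. Summation.} Write $K_j=K_{t_j}(x_0)$ and $W_j=W(K_j)$. If $t_j\geq2h$, Step 2 allows us to apply Lemma \ref{lem:peel} to $K_{j+1}\subset K_j$ with $\epsilon_j=c\rho^kt_j^{(n-k)/2}/|K_j|$. Since $(1-s)^\alpha\leq1-\alpha s$ for $s\in[0,1]$,
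\[W_j^\alpha-W_{j+1}^\alpha\geq c\,(\epsilon_j^2W_j)^\alpha\geq c\,\big(\rho^{2k}\sigma_{t_j}(x_0)\big)^\alpha.\]
The left side telescopes, and $W_0\leq C$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since the origin was arbitrary, it suffices to show that $\cH^\phi(\Sigma_k\cap B_{R/16})=0$.

\textit{Step 1. Summability at every singular point.} Let $x_1\in\Sigma_k\cap B_{R/16}$. We show that
\begin{equation}\label{eq:finite}
\sum_{j\geq0}\sigma_{t_j}(x_1)^\alpha<\infty.
\end{equation}
Lemma \ref{lem:sum} does not apply directly, since $x_1$ may be an extreme point of its contact set.

There is a support $G_0$ at $x_1$ whose contact set contains, in the coordinates $q_{G_0}$, arbitrarily small $k$-simplices with vertex $q_{G_0}(x_1)$. Choosing a disc in such a simplex, we find $x_0\in B'$ and $\rho>0$ such that $u$ is $(\rho,0)$-flat at $x_0$ and $q_{G_0}(x_1)\in q_0+\Pi$.

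For $p\in K_t(x_0)$, \eqref{eq:flat} gives $(u-G_p)(x_1)\leq Ct/\rho$. Fix an integer $m$ with $2^m\geq C/\rho$, and let $t\leq t_m$. Since $w\geq\hat G_p$ and $\hat G_p$ is convex,
\[\Phi(p):=D\hat G_p(x_1)\in K_{2^mt}(x_1).\]
For $p,p'\in K_t(x_0)$ we have $|G_p-G_{p'}|(x_0)\leq t$. Hence \eqref{eq:shift}, \eqref{eq:slopes} and \eqref{eq:Gp} give
\[|\Phi(p)-\Phi(p')-(p-p')|\leq\eta|p-p'|+C_2\sqrt t.\]

Let $a_i$ and $a_i'$ be the John semiaxes of $K_t(x_0)$ and $K_{2^mt}(x_1)$. We claim that $a_i'\geq ca_i$. This is clear if $\eta a_i\leq C_2\sqrt t$. Otherwise apply $\Phi$ to the points $p_c,\,p_c+a_ie_1,\dots,p_c+a_ie_i$, where $p_c$ is the centre and the $e_l$ are the principal directions of the John ellipsoid of $K_t(x_0)$. The images span a simplex whose edges at $\Phi(p_c)$ are within $2\eta a_i$ of the vectors $a_ie_l$. So $K_{2^mt}(x_1)$ contains an $i$-dimensional disc of radius $ca_i$, and the claim follows.

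Consequently $\sigma_{2^mt}(x_1)\leq C2^{mn}\sigma_t(x_0)$, and Lemma \ref{lem:sum} yields \eqref{eq:finite}.

\textit{Step 2. A covering at one scale.} We claim that for $t\leq t_0$ and $s>0$ the set $X=\{x\in B':\sigma_t(x)\leq s\}$ can be covered by balls whose radii satisfy
\begin{equation}\label{eq:cover}
ct\leq r_i\leq C\sqrt t,\qquad\sum_ir_i^{n-k}\leq Cs.
\end{equation}
The argument is a version of the economic cap covering \cite{BL}. A similar covering of sections is used in \cite{CLLLW} for a different singular set.

Let $p_x+\cE_x$ be the John ellipsoid of $K_t(x)$. Choose a maximal set $X_0\subset X$ for which the ellipsoids $p_x+\frac12\cE_x$ are disjoint. It is finite, and $\sum_{x\in X_0}|\cE_x|\leq C$.

For $x'\in X$ there are $x\in X_0$ and $p\in K_t(x')\cap(p_x+\frac12\cE_x)$. If $\xi\in\frac12\cE_x$ then $p+\xi\in K_t(x)$, so
\[w(x')\geq w(x)+(p+\xi)\cdot(x'-x)-t,\qquad w(x)\geq w(x')+p\cdot(x-x')-t.\]
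Adding these gives $\xi\cdot(x'-x)\leq2t$. Thus the ellipsoids $x+4t\cE_x^\circ$, $x\in X_0$, cover $X$.

Such an ellipsoid has semiaxes $4t/a_i$. It can be covered by at most $C\prod_{i>k}(a_{k+1}/a_i)$ balls of radius $r=t/a_{k+1}$. The sum of $r^{n-k}$ over these balls is at most
\[\frac{Ct^{n-k}}{a_{k+1}\cdots a_n}=C\sigma_t(x)\,a_1\cdots a_n\leq Cs|\cE_x|.\]
Summing over $X_0$ proves \eqref{eq:cover}.

\textit{Step 3. The integral test.} By Step 1, it suffices to show that each compact set
\[Z_N=\Big\{x\in B':\sum_j\sigma_{t_j}(x)^\alpha\leq N\Big\}\]
is $\cH^\phi$-null. Suppose one is not. Frostman's lemma \cite[Chapter II]{Car} then gives a probability measure $\mu$ on $Z_N$ and a constant $C_\mu$ such that every ball of radius $r\leq1$ has measure at most $C_\mu\phi(r)$.

Put $\omega(r)=\phi(r)/r^{n-k}$, which is nonincreasing. By \eqref{eq:cover},
\[\mu\{\sigma_{t_j}\leq s\}\leq CC_\mu\,s\,\omega(ct_j).\]
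Choose $s$ so that the right side equals $1/2$. Then $\int\sigma_{t_j}^\alpha\,d\mu\geq c'\omega(ct_j)^{-\alpha}$, with $c'>0$ independent of $j$. Hence $N\geq c'\sum_j\omega(ct_j)^{-\alpha}$. This series diverges by \eqref{eq:test}, a contradiction.

Finally, let $k=\lceil n/2\rceil\leq n-1$. If $\Sigma_k$ were nonempty, it would contain a submanifold of dimension $k\geq n-k$. This contradicts what we have proved for $\phi(r)=r^{n-k}$. The sets $\Sigma_k$ decrease with $k$, so the last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2d}]
Take $\bar x$ as the origin and $k=1$, and let $0<|x|\leq r_0$ with $r_0$ small. Put $h=C(u-G)(x)$, with $C$ chosen by \eqref{eq:shift} so that $u(x)\leq G^h(x)$. Since $u-G$ is Lipschitz, $h\leq t_0$. The convex set $S_{G^h}$ contains $0$ and $q_{G^h}(x)$. So $u$ is $(\rho,h)$-flat at the preimage $x_0$ of their midpoint, with $\rho=|q_{G^h}(x)|/2\geq|x|/3$ and $\rho^2\leq t_0$.

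Let $h\leq t\leq\rho^2$. The first bound in \eqref{eq:flat} and the last in \eqref{eq:Gp} confine $K_t(x_0)$ to a strip of width $C(t/\rho+\sqrt t)\leq C\sqrt t$. Hence $a_2\leq C\sqrt t$ and $\sigma_t(x_0)=t/(a_1a_2^2)\geq c$.

By Lemma \ref{lem:sum}, at most $C/\rho$ indices $j$ satisfy $2h\leq t_j\leq\rho^2$. Therefore $h\geq c\rho^22^{-C/\rho}$, which gives \eqref{eq:modulus}.

If $\Omega$ is $G$-convex, then so is $\{u=G\}$. By \eqref{eq:modulus} its points are isolated, so it is a single point.
\end{proof}

After Lemma \ref{lem:max}, only two derivatives of $g$ were used. Theorems \ref{thm:main} and \ref{thm:2d} therefore also hold for $C^2$ generating functions, with the conclusion of that lemma assumed in place of A3w.

\section{$C^1$ regularity}\label{sec:c1}

We prove Corollary \ref{cor:c1} by duality, as in \cite{Ra21}. Passing from $g$ to $g^*$ exchanges A1 and A1$^*$, and preserves A2 and A3w \cite{Tr14}. For $x\in\Omega$ put $H_x=g^*(x,\cdot,u(x))$, and let $v=\sup_xH_x$ on $\Omega^*$.

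If $g(\cdot,y,z)$ supports $u$ at $x$, then $H_{x'}(y)\leq z=H_x(y)$ for all $x'\in\Omega$. So $H_x$ supports $v$ at every point of $Y_u(x)$, and $v$ is $g^*$-convex. Let $X_v$ be the analogue of $Y_u$ for $v$. For compact $E^*\subset\Omega^*$, the set $E=\{x:Y_u(x)\cap E^*\neq\emptyset\}$ is closed in $\Omega$. It satisfies $E^*\subset Y_u(E)$ and $E\subset X_v(E^*)$. Hence
\[|X_v(E^*)|\geq|E|\geq\Lambda^{-1}|E^*|,\]
and Theorems \ref{thm:main} and \ref{thm:2d} apply to $v$.

The dual of the map $Q_G$ for the support $H_x$ is $y\mapsto g_x(x,y,H_x(y))$. By hypothesis the image of $\Omega^*$ under this map is convex. By Lemma \ref{lem:max}, so is the image of $\{v=H_x\}$. The latter contains the slopes of all supports of $u$ at $x$, and therefore contains $\partial u(x)$. Thus $\dim\partial u(x)\geq k$ implies that $Y_u(x)$ lies in the set $\Sigma_k$ of $v$. The first two assertions now follow from Theorem \ref{thm:main}.

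If $n=2$, every $\partial u(x)$ is a point, so $u\in C^1(\Omega)$ and $Y_u$ is continuous. Let $x,x'$ be close points of a compact subset of $\Omega$, with distinct images $y,y'$. These lie in a compact subset of $\Omega^*$, and \eqref{eq:modulus} gives
\[e^{-C/|y-y'|}\leq v(y')-H_x(y')=H_{x'}(y')-H_x(y')\leq C|x-x'|.\]
Hence $|y-y'|\leq C/\big|\log|x-x'|\big|$. The same modulus holds for $Du(x)=g_x(x,y,H_x(y))$. \qed

\section{Examples}\label{sec:ex}

We use two standard facts about Alexandrov solutions \cite[Chapter 1]{Gu}. The Dirichlet problem for $\det D^2u=\kappa>0$ on a ball in $\R^d$ is solvable for continuous boundary data. Moreover, if $\ell$ is affine and $\ell\leq u$ on the boundary, then
\begin{equation}\label{eq:abp}
\sup(\ell-u)\leq C_d\,\kappa^{1/d}\,|\{u<\ell\}|^{2/d}.
\end{equation}
The latter follows by comparison with a quadratic on an ellipsoid containing $\{u<\ell\}$.

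The form of the boundary data below comes from \cite[\S4]{Mo1}. In place of the explicit subsolution used there, we run the peeling argument in reverse.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(i)]
Let $\alpha=1/(k+1)$ and $\omega(r)=\phi(r)/r^{n-k}$, normalised so that $\omega(1)=1$. We first work in dimension $d=2k+1$.

\textit{Step 1. A staircase.} Since $\int_0^1\omega^{-\alpha}\,dr/r<\infty$, the function $\omega$ is unbounded. For $m\geq1$ choose $\beta_m\in(0,1]$ with $\omega(\beta_m)=2^m$. Then
\begin{equation}\label{eq:beta}
\sum_m2^{-m\alpha}\log\frac1{\beta_m}=\int_0^1\sum_{m:\,\beta_m<r}2^{-m\alpha}\,\frac{dr}r\leq C\int_0^1\omega^{-\alpha}\,\frac{dr}r<\infty.
\end{equation}
Define on $\R$
\begin{gather*}
\tau(b)=\sum_{m\geq1}2^{-m}\beta_m\lfloor b/\beta_m\rfloor,\qquad f(b)=\int_0^b\tau,\\
\Lambda_j(b)=2^j\big[\tau(b+2^{-j})-\tau(b-2^{-j})\big]\quad(j\geq0).
\end{gather*}
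The function $f$ is convex and superlinear, so its Legendre transform $f^*$ is finite. Also $\tau([0,1])\subset[0,1]$ and $\Lambda_0\geq1$.

Consider the contribution to $\Lambda_j$ of the $m$th term of $\tau$. If $2^{-j}\geq\beta_m$, it is at most $3\cdot2^{-m}$. If $2^{-j}<\beta_m$, it is at most $2^{1+j-m}\beta_m$, and on $[0,1]$ it vanishes outside a set of measure $C2^{-j}/\beta_m$. Since $\alpha<1$, subadditivity and \eqref{eq:beta} give
\[\int_0^1\sum_j\Lambda_j^\alpha\,db\leq C\sum_m2^{-m\alpha}\Big(1+\log\frac1{\beta_m}+\sum_{j:\,2^{-j}<\beta_m}(2^j\beta_m)^{\alpha-1}\Big)<\infty.\]
Put $L_j=\sum_{i\leq j}2^{i-j}\Lambda_i$. Then $L_j\geq\Lambda_j$, $L_{j+1}\geq L_j/2$ and $\sum L_j^\alpha\leq C\sum\Lambda_j^\alpha$. So there are a number $N$ and a Borel set $E\subset[0,1]$ of positive measure on which $1+\sum_jL_j^\alpha\leq N$.

\textit{Step 2. The solution.} Write points of $\R^d$ as $(s,x',x'')\in\R\times\R^k\times\R^k$. Let $u$ solve
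\[\det D^2u=\kappa\ \text{ in }B_2,\qquad u=f^*(s)+N|x'|\ \text{ on }\partial B_2,\]
where $\kappa=\kappa(d)$ is small. Convexity in $x''$ gives $u\leq f^*(s)+N|x'|$ in $B_2$. For $b\in\R$ and $|p|\leq N$, the affine function
\[\ell_{b,p}=bs-f(b)+p\cdot x'\]
lies below $u$ on $\partial B_2$.

Fix $b_0\in E$ and put $s_0=\tau(b_0)$. With $L_j=L_j(b_0)$, set
\[h_j=4^{-j}L_j,\qquad\delta_j=L_j^\alpha,\qquad R_j=1+\sum_{i\geq j}\delta_i\leq N.\]
Then $h_0\geq1$, $h_{j+1}\geq h_j/8$ and $h_j\to0$. We prove by induction that
\begin{equation}\label{eq:induct}
u\geq\ell_{b,p}-h_j\quad\text{whenever }|b-b_0|\leq2^{-j}\text{ and }|p|\leq R_j.
\end{equation}
For $j=0$ this follows from \eqref{eq:abp}, as $\kappa$ is small.

Assume \eqref{eq:induct} for $j$. Let $|b-b_0|\leq2^{-j-1}$ and $p=|p|e$, with $|p|\leq R_{j+1}$ and $|e|=1$. On $S=\{u<\ell_{b,p}\}$ we have $\ell_{b',p'}-\ell_{b,p}<h_j$ for every pair $(b',p')$ allowed in \eqref{eq:induct}.

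First take $p'=p$ and $b'=b\pm2^{-j-1}$. Since $|\tau-s_0|\leq2^{-j}L_j$ between $b$ and $b'$, we have $f(b')-f(b)\leq s_0(b'-b)+h_j$. Therefore
\[|s-s_0|\leq2^{j+2}h_j\quad\text{on }S.\]
Next, at a point of $S$ with $x'\neq0$, take $b'=b$ and $p'=R_jx'/|x'|$. This gives $\delta_j|x'|+R_{j+1}(|x'|-|e\cdot x'|)<h_j$. As $R_{j+1}\geq1$,
\[|x'|\leq h_j/\delta_j,\qquad|x'|^2-(e\cdot x')^2\leq2h_j^2/\delta_j\quad\text{on }S.\]
Since $\delta_j^{(k+1)/2}=L_j^{1/2}=2^jh_j^{1/2}$, it follows that
\[|S|\leq C_d\,2^jh_j^{k+1}\delta_j^{-(k+1)/2}=C_d\,h_j^{d/2}.\]
By \eqref{eq:abp}, $\ell_{b,p}-u\leq C_d\kappa^{1/d}h_j\leq h_j/8\leq h_{j+1}$. This completes the induction.

Letting $j\to\infty$ gives $u\geq\ell_{b_0,0}$. On the $k$-disc $\{s=s_0,\ x'=0\}$ we also have $u\leq f^*(s_0)=\ell_{b_0,0}$, because $s_0\in\partial f(b_0)$. Hence
\[\Sigma_k\supset\tau(E)\times\{0\}\times B_1^k.\]

\textit{Step 3. The size of the singular set.} If $n>d$, add half the squared norm of $n-d$ new variables, ranging over a unit ball. Multiply by a constant so that the determinant is $1$. Then $\Sigma_k$ contains the product of $\tau(E)$ with an open subset of $\R^{n-k-1}$, placed in the subspace $\{x'=0\}$.

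Let $b<b'$ and $\tau(b')-\tau(b)\leq r\leq1$. The $m$th term of $\tau$ shows that $b'-b\leq\beta_m+2^mr$. Choose $m$ with $2^{m-1}\leq\omega(r)<2^m$. Then $\beta_m\leq r$, and so $b'-b\leq3r\omega(r)$.

Push Lebesgue measure on $E$ forward by $\tau$, and take its product with Lebesgue measure in the other $n-k-1$ variables. The resulting nonzero measure is carried by $\Sigma_k$. It gives mass at most $Cr^{n-k}\omega(r)=C\phi(r)$ to any set of diameter $r\leq1$. Therefore $\cH^\phi(\Sigma_k)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(ii)]
Let $m=\lceil1/\rho\rceil$ and $N_j(x)=\big(x_2^2+4^{-j}(\rho^2+x_1^2)\big)^{1/2}$. Define
\[\frac{u}{18}=(|x|^2-\rho^2)_++\rho N_m+\rho\sum_{j=2}^{m-1}(N_j-2^{1-j}\rho)_+.\]
Every term is even and convex, and each $N_j$ is $1$-Lipschitz. So $|Du|\leq72$ in $B_1$. At $\rho e_1$ only the term $\rho N_m$ is nonzero, which gives $u(\rho e_1)-u(0)\leq18\sqrt2\,\rho^22^{-m}\leq2^{-1/\rho}$.

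It remains to check that $\det D^2u\geq1$ almost everywhere. For $|x|>\rho$ the first term suffices. For $|x|<\rho$ and $|x_2|\leq2^{2-j}\rho$ we compute
\[\det D^2(\rho N_j)=(2^{-j}\rho/N_j)^4\geq18^{-2}.\]
If $|x_2|\leq2^{2-m}\rho$, we use $j=m$. Otherwise $2^{1-j}\rho<|x_2|\leq2^{2-j}\rho$ for some $j$ with $2\leq j\leq m-1$, and the $j$th term of the sum is positive near $x$.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:max}}\label{app}

We use the differential inequality of \cite{Tr14,Tr21}; compare \cite[Lemma 1]{Ra21}. Parametrise the $G$-segment so that $Q_G(x_\theta)$ is affine in $\theta$. Latin subscripts $i,j,k$ on functions denote derivatives in $x$.

Differentiating $g_{xx}=A(x,g,g_x)$ in $y$ and $z$ shows that $g_z$ and the components of $g_y$ all solve $f_{ij}=D_aA_{ij}f+D_{p_k}A_{ij}f_k$. Their quotient $Q$ therefore satisfies
\[Q_{ij}=D_{p_k}A_{ij}Q_k-(g_{zi}Q_j+g_{zj}Q_i)/g_z.\]
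Since $\frac{d^2}{d\theta^2}Q_G(x_\theta)=0$ and $D_xQ$ is invertible,
\[\ddot x_k=-D_{p_k}A_{ij}\dot x_i\dot x_j+\beta\dot x_k,\qquad\beta=2g_{zj}\dot x_j/g_z,\]
where $A$ is evaluated at the jet of $G$.

The inequality $G'(x_\theta)\leq G(x_\theta)$ is equivalent to $\zeta(\theta)\leq z'$. It is thus enough to show that $\zeta$ is constant near any interior point $\theta_0$ at which it attains its maximum. Let $H=g(\cdot,y,\zeta(\theta_0))$ and $h(\theta)=(H-G)(x_\theta)$. Then $h\leq0$ near $\theta_0$ and $h(\theta_0)=0$. With $a=G(x_\theta)$, $p=DG(x_\theta)$ and $\xi=D(H-G)(x_\theta)$, we have $h'=\xi\cdot\dot x$ and
\[h''=\big[A_{ij}(x,a+h,p+\xi)-A_{ij}(x,a,p)-D_{p_k}A_{ij}(x,a,p)\xi_k\big]\dot x_i\dot x_j+\beta h'.\]

For $\theta$ near $\theta_0$, the segments from $(x,a+h,p+\xi)$ to $(x,a,p+\xi)$ and from there to $(x,a,p)$ stay in a compact subset of $\cU$. This follows from the hypothesis at $\theta_0$ and the openness of $\cU$. Taylor's theorem gives, for some $\bar p$ on the second segment and some constant $K$,
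\[h''\geq\tfrac12D_{p_kp_l}A_{ij}(x,a,\bar p)\,\dot x_i\dot x_j\xi_k\xi_l-K(|h|+|h'|).\]
Write $\xi=\xi^\perp+h'\dot x/|\dot x|^2$ and apply A3w to the pair $\dot x,\xi^\perp$. After increasing $K$ we obtain $h''+K|h'|-Kh\geq0$. By the strong maximum principle, $h\equiv0$ near $\theta_0$. Hence $\zeta$ is constant there. \qed

\end{document}
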